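\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{A short proof that single-vertex Metropolis is an EPTAS\\ on minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skachkov and Dorn proved that the single-vertex Metropolis process is an efficient polynomial-time approximation scheme (EPTAS) for maximum independent set and related problems on graphs excluding a fixed minor. We give a short proof of their theorem. It needs no division of the graph into regions, no flow, no congestion estimate and no separate case for small graphs. In a supplement, a variant of the argument improves their quadratic bound on the number of steps to a linear one.
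\end{abstract}

\section{Introduction}

Fix a graph $H$. Let $G$ be an $H$-minor-free graph with vertex set $V$ and $n=|V|\ge1$. Let $\Pi$ be a graph property that is closed under induced subgraphs and disjoint unions and holds for all edgeless graphs. A set $I\subseteq V$ is \emph{feasible} if $G[I]$ has $\Pi$, and $\OPT$ is the largest size of a feasible set. We write $I+v$ for $I\cup\{v\}$ when $v\notin I$. A \emph{move} is a pair $\{I,I+v\}$ of feasible sets.

The Metropolis process $U_0,U_1,\dots$ with activity $\lambda\ge1$ picks a uniformly random vertex at each step. An absent vertex is added if the result is feasible, and a present vertex is removed with probability $1/\lambda$. So, for every move, its transition matrix $P$ satisfies
\[
P(I,I+v)=\frac1n,\qquad P(I+v,I)=\frac1{\lambda n}.
\]

Following \cite{SD}, call $h:\mathbb N_0\to[0,\infty)$ a \emph{loss bound} if the following holds in every $H$-minor-free graph. Let $|R|\le s$, and let $I,J$ be feasible sets with $|J|>|I|$, with $I\setminus R=J\setminus R$, and with no edge between $J\cap R$ and $I\setminus R$. Then some path of at most $2s$ moves leads from $I$ to $J$, changes only vertices of $R$, and visits only sets of size at least $|I|-h(s)$.

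\begin{theorem}[Skachkov and Dorn {\cite[Theorem 1.2]{SD}}]\label{thm:main}
There are constants $R_H,A_H,C_H>0$, depending only on $H$, with the following property. Let $h$ be a loss bound, let $\eps,\delta\in(0,1)$, and put $r=\lceil R_H\eps^{-2}\rceil$ and $\lambda=\exp(A_H/\eps)$. From every feasible $U_0$,
\begin{equation}\label{eq:goal}
\Prb\Bigl\{\max_{0\le t\le M}|U_t|\ge(1-\eps)\OPT\Bigr\}\ge1-\delta
\end{equation}
for every integer $M\ge\exp\bigl(C_H[r+h(r)/\eps]\bigr)\,n\,(n+\log(1/\delta))$.
\end{theorem}

They also show that one can take $h(s)=O_H(\sqrt s)$, so that $\exp(O_H(\eps^{-2}))\,n(n+\log(1/\delta))$ steps suffice. This gives a randomized EPTAS when $\Pi$ can be tested in polynomial time. It answered a question of Chen, Mikulincer, Reichman and Wein \cite{CMRW}, who had treated independent sets in forests. To our knowledge, \cite{SD} contains the only previous proof and the best previous bound.

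\paragraph{What is new.}
Section~\ref{sec:proof} is a complete and simpler proof of Theorem~\ref{thm:main}. The proof in \cite{SD} fixes a division of $G$ into regions, taken from \cite{CG}, and shows that every poor solution can be improved in many of them. It spreads a flow over these improvements, bounds the congestion at states and at transitions, and deduces a functional inequality for the chain killed on reaching a good solution. The case $n<r$ needs a second flow.

We instead read the square of the killed chain's top eigenvector as the law of a \emph{random poor solution}. If the chain escaped slowly, this random solution would in expectation be almost as large as the optimum on every small vertex set. Expected size is additive, so one separator induction extends this to all of $V$, a contradiction. The paths used at any one time are disjoint, so congestion does not arise. This removes Lemmas 2.1, 3.2, 3.4 and 3.5 and Corollary 2.2 of \cite{SD}, as well as the case distinction.

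The other two sections are not needed for Theorem~\ref{thm:main}. Section~\ref{sec:loss} reproves $h(s)=O_H(\sqrt s)$, so that the explicit bound is also self-contained. Section~\ref{sec:linear} is a supplement proving the following new result. Reducing the quadratic dependence on $n$ was left open in \cite[Section 7]{SD}.

\begin{theorem}\label{thm:linear}
With the constants of Section~\ref{sec:proof}, \eqref{eq:goal} holds for every integer $M\ge e^{10r}\,n\,(1+\log(1/\delta))$.
\end{theorem}

\paragraph{Credit.}
From \cite{SD} we keep the killed chain, the local exchange with a fixed optimum, and the recursion in Section~\ref{sec:loss}. Cauchy--Schwarz along a path is standard \cite{DS}. Lemma~\ref{lem:global} turns the separator recursion of Lipton and Tarjan \cite{LT} and Frederickson \cite{Fr} into an inequality. The principle that a nearly stationary law looks locally like the Gibbs law, and the entropy argument of Section~\ref{sec:linear}, go back to Holley \cite{Ho}. They were applied to optimization by Liu et al.\ \cite{LMRRW} and by Davies and Tan \cite{DT}.

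\paragraph{Cited facts.}
We use two classical facts about $G$. The integers $c,\chi\ge1$ depend only on $H$.
\begin{enumerate}
\item[(F1)] \emph{Alon, Seymour and Thomas} \cite{AST}. Every $R\subseteq V$ with nonnegative vertex weights has a partition $A,B,S$ such that no edge joins $A$ to $B$, $|S|\le c\sqrt{|R|}$, and each of $A,B$ has at most $2/3$ of the total weight.
\item[(F2)] \emph{Mader} \cite{Ma}. All subgraphs of $G$ have bounded average degree, so $G$ is $\chi$-colourable. Hence $\OPT\ge n/\chi$.
\end{enumerate}
(In \cite{AST}, each component of $G[R\setminus S]$ has at most half the weight. To form $A$, take components, heaviest first, until they have a third of the weight or none remain.)

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $A_H=C_H=200c\chi$ and $R_H=(40cA_H)^2$, and write $\beta=\log\lambda=A_H/\eps$. By (F2),
\begin{equation}\label{eq:constants}
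\beta\ge200c,\qquad r=\lceil(40c\beta)^2\rceil,\qquad n/\beta\le\eps\,\OPT/200.
\end{equation}
Fix a feasible set $O$ of size $\OPT$. For $C\subseteq V$, let $\partial C$ be the set of vertices outside $C$ with a neighbour in $C$, and put
\[
w(C)=|C|+\beta|\partial C|.
\]
Call $C$ \emph{small} if $w(C)\le r$. For real numbers $(x_v)_{v\in V}$ write $x(C)=\sum_{v\in C}x_v$.

\begin{lemma}\label{lem:global}
If $x_v\le\beta$ for all $v$, and $x(C)\le w(C)$ for all small $C$, then $x(V)\le2n$.
\end{lemma}

\begin{proof}
Put $r_k=(4/3)^kr$, $\eta_k=\frac1{40}(3/4)^{k/2}$ and $\theta_k=\prod_{j=0}^{k-1}(1+3\eta_j)$. Since $\sum_j\eta_j<1/5$, we have $1\le\theta_k<e^{3/5}<2$. We show by induction on $k$ that $x(C)\le\theta_kw(C)$ whenever $w(C)\le r_k$. This suffices because $w(V)=n$. The case $k=0$ is the hypothesis.

Let $w=w(C)$ satisfy $r_k<w\le r_{k+1}$. Apply (F1) to $C\cup\partial C$, with weight $1$ on $C$ and $\beta$ on $\partial C$. Then $\beta|S|\le c\beta\sqrt w\le\eta_kw$. Since $\partial(C\cap A)\subseteq(A\cap\partial C)\cup S$, the number $w(C\cap A)$ is at most the weight of $A$ plus $\eta_kw$, and likewise for $B$. So $w(C\cap A)$ and $w(C\cap B)$ are each at most $3w/4\le r_k$, and their sum is at most $(1+2\eta_k)w$. Therefore
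\[
x(C)=x(C\cap A)+x(C\cap B)+x(C\cap S)\le\theta_k(1+2\eta_k)w+\eta_kw\le\theta_{k+1}w.\qedhere
\]
\end{proof}

\paragraph{Step 1: the eigenvector.}
Call a feasible set \emph{bad} if its size is less than $(1-\eps)\OPT$. We may assume that $U_0$ is bad. The matrix $Q(I,J)=\lambda^{(|I|-|J|)/2}P(I,J)$, indexed by the bad sets, is symmetric and has nonnegative entries. Its operator norm is therefore its largest eigenvalue $\rho$. Let $g$ be a unit eigenvector for $\rho$, extended by zero to all feasible sets. For a move $e=\{L,L+v\}$ put
\[
\nabla_e=g(L)-\lambda^{-1/2}g(L+v),\qquad\text{and let}\qquad D=\sum_e\nabla_e^2 .
\]
Expanding the squares gives $D=n(1-\langle g,Qg\rangle)=n(1-\rho)$. Hence
\[
\Prb\{U_0,\dots,U_M\text{ are all bad}\}
=\sum_{J\text{ bad}}Q^M(U_0,J)\,\lambda^{(|J|-|U_0|)/2}
\le2^n\lambda^{n/2}\rho^M\le e^{\beta n-MD/n}.
\]
Write $h=h(r)$. By hypothesis $M\ge e^{3r}\lambda^hn(n+\log(1/\delta))$, and $e^r\ge\beta$. So the theorem follows if $D\ge e^{-2r}\lambda^{-h}$. Suppose instead that
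\begin{equation}\label{eq:slow}
\lambda^hD<e^{-2r}.
\end{equation}
Let $U$ be a random set with $\Prb\{U=I\}=g(I)^2$. It is always bad.

\paragraph{Step 2: $U$ is nearly optimal on small sets.}
Let $C$ be small and nonempty, and put $R=C\cup\partial C$, so that $1\le|R|\le w(C)\le r$. For $\sigma\subseteq R$ let $d(\sigma)=|O\cap C|-|\sigma|$.

Fix $\sigma$ with $d=d(\sigma)>0$, and consider any feasible $I$ with $I\cap R=\sigma$. The set $I'=(I\setminus R)\cup(O\cap C)$ has size $|I|+d$. It is feasible because no edge joins its two parts. Take the path $\gamma_I$ from $I$ to $I'$ given by the loss bound, and erase its loops. Across a move $e=\{L,L+v\}$, the function $J\mapsto\lambda^{-|J|/2}g(J)$ changes by $\pm\lambda^{-|L|/2}\nabla_e$. On $\gamma_I$ we have $|L|\ge|I|-h$, so telescoping gives
\[
|g(I)-\lambda^{-d/2}g(I')|\le\lambda^{h/2}\sum_{e\in\gamma_I}|\nabla_e|.
\]
The path has at most $2r$ moves, so Cauchy--Schwarz gives
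\[
g(I)^2\le2\lambda^{-d}g(I')^2+4r\lambda^h\sum_{e\in\gamma_I}\nabla_e^2 .
\]
Different sets $I$ with $I\cap R=\sigma$ differ outside $R$, so their paths share no state. Summing over these $I$ and using \eqref{eq:slow},
\[
\Prb\{U\cap R=\sigma\}\le2\lambda^{-d(\sigma)}+4re^{-2r}.
\]

Now put $y(\sigma)=\beta d(\sigma)-|R|$, which is at most $\beta r\le r^2$. We have $2ye^{-y}\le1$ for all $y$, and $4r^3\le e^r$ because $r\ge1600$. So, whenever $y=y(\sigma)>0$,
\[
y\,\Prb\{U\cap R=\sigma\}\le2ye^{-y}e^{-|R|}+4r^3e^{-2r}\le2e^{-|R|}.
\]
There are $2^{|R|}$ sets $\sigma$, so $\E\,y(U\cap R)\le2$. Since $|U\cap R|\le|U\cap C|+|\partial C|$, this gives
\begin{equation}\label{eq:local}
\beta\bigl(|O\cap C|-\E|U\cap C|\bigr)\le2+|R|+\beta|\partial C|\le4w(C).
\end{equation}

\paragraph{Step 3: contradiction.}
By \eqref{eq:local}, Lemma~\ref{lem:global} applies to $x_v=\frac\beta4\bigl(\mathbf 1_{v\in O}-\Prb\{v\in U\}\bigr)$. Together with \eqref{eq:constants} it gives
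\[
\OPT-\E|U|\le8n/\beta\le\eps\,\OPT .
\]
This is impossible, because $U$ is always bad. Theorem~\ref{thm:main} is proved.\qed

\section{The loss bound}\label{sec:loss}

The next lemma is the unweighted case of \cite[Lemma 3.3]{SD}. Splitting into two sides, instead of sorting components, shortens its proof. With it, the exponent $r+h(r)/\eps$ in Theorem~\ref{thm:main} is $O_H(\eps^{-2})$.

\begin{lemma}\label{lem:loss}
The function $h(s)=6c\sqrt s$ is a loss bound.
\end{lemma}

\begin{proof}
We claim that for any $X,Y\subseteq R\subseteq V$ one can pass from $X$ to $Y$ by at most $2|R|$ single-vertex changes inside $R$, so that every set $L$ visited satisfies:
\begin{enumerate}
\item[(i)] $|L|\ge\min(|X|,|Y|)-6c\sqrt{|R|}$;
\item[(ii)] each component of $G[L]$ lies in $X$ or in $Y$.
\end{enumerate}
Use induction on $|R|$, the case $R=\emptyset$ being trivial. Apply (F1) to $R$ with unit weights, write $X_A=X\cap A$ and so on, and put $k=\min(|X|,|Y|)-|S|$. The sets $X_A\cup X_B$ and $Y_A\cup Y_B$ each have size at least $k$. The sets $Y_A\cup X_B$ and $X_A\cup Y_B$ have the same total size as these two, so by symmetry we may assume $|Y_A\cup X_B|\ge k$. Go
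\[
X\ \to\ X_A\cup X_B\ \to\ Y_A\cup X_B\ \to\ Y_A\cup Y_B\ \to\ Y
\]
by deletions, induction in $A$, induction in $B$, and insertions. This takes at most $2|S|+2|A|+2|B|=2|R|$ changes. Every set visited has size at least $k-6c\sqrt{2|R|/3}$, which gives (i) because $1+6\sqrt{2/3}<6$. Property (ii) holds because no edge joins $A$ to $B$.

Given $I,J,R$ as in the definition of a loss bound, apply the claim to $X=I\cap R$ and $Y=J\cap R$, and add $I\setminus R$ to every set $L$. The components of $G[L]$ that lie in $X$ form, together with $I\setminus R$, a subset of $I$. The other components form a subset of $J\cap R$ with no edge to the first subset. So every set on the resulting path is feasible, and its size is at least $|I|-6c\sqrt s$.
\end{proof}

\section{Supplement: a linear number of steps}\label{sec:linear}

We prove Theorem~\ref{thm:linear} by replacing $g^2$ with the law of the process at a random time. Put $m=\lceil e^{9r}\rceil n$. Let $T$ be independent of the process, with $\Prb\{T=t\}=\frac1{m+1}\bigl(\frac m{m+1}\bigr)^t$ for $t\ge0$, so that $\E T=m$. In this section $U=U_T$, and $\nu$ is its law. It is positive on all feasible sets, since they all communicate through $\emptyset$. Conditioning on whether $T=0$ gives
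\begin{equation}\label{eq:resolvent}
m(\nu-\nu P)=\nu_0-\nu,\qquad\text{where $\nu_0$ is the point mass at $U_0$.}
\end{equation}

\paragraph{The average vertex is nearly balanced.}
For a move $\{L,L+v\}$ write $a=\nu(L)$ and $b=\nu(L+v)/\lambda$. Let $\Delta_v$ be the sum of $|a-b|$ over the moves that change $v$. Multiply \eqref{eq:resolvent} by $f(I)=\log(\nu(I)\lambda^{-|I|})$ and sum over $I$ to get
\[
\frac mn\sum_{\text{moves}}(a-b)\log\frac ab=f(U_0)-\E f(U)\le n\log2+\beta n\le2\beta n.
\]
Here we used that $f\le0$ and that the entropy of $\nu$ is at most $n\log2$. We have $(a-b)^2\le(a+b)(a-b)\log(a/b)$. Also $\sum_{\text{moves}}(a+b)\le n$, since each vertex contributes at most $1$. So Cauchy--Schwarz gives
\begin{equation}\label{eq:balance}
\Delta(V)\le n\sqrt{2\beta n/m}\le e^{-4r}n.
\end{equation}

\paragraph{Every vertex is often vacant.}
The average bound \eqref{eq:balance} does not control a few vertices of high degree, which may lie in every boundary $\partial C$. For boundary vertices we use a cruder bound that holds everywhere.

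Let $|R|\le r$, $v\in R$ and $\sigma\subseteq R\setminus\{v\}$. Put $q_0=\Prb\{U\cap R=\sigma\}$ and $q_1=\Prb\{U\cap R=\sigma+v\}$. In one step from $\nu$, the mass entering $\{I:I\cap R=\sigma\}$ is at least $q_1/(\lambda n)$, and the mass leaving is at most $q_0r/n$. By \eqref{eq:resolvent}, the net gain is at most $q_0/m\le q_0/n$. So $q_1\le\lambda(r+1)q_0$. By \eqref{eq:constants}, $\lambda\ge3+\beta^4/24\ge r+2$. Hence
\begin{equation}\label{eq:vacant}
\Prb\{U\cap(R\setminus\{v\})=\sigma\}=q_0+q_1\le\lambda^2\,\Prb\{U\cap R=\sigma\}.
\end{equation}

\paragraph{Small sets.}
Let $C$, $R=C\cup\partial C$ and $d$ be as in Step 2, and write $w=w(C)$. For feasible $\sigma\subseteq C$ put $p(\sigma)=\Prb\{U\cap R=\sigma\}$. If $\sigma+v\subseteq C$ is feasible, then $I\mapsto I+v$ is a bijection from the feasible sets meeting $R$ in $\sigma$ to those meeting $R$ in $\sigma+v$, because no edge joins $I\setminus R$ to $C$. Thus $|p(\sigma)-p(\sigma+v)/\lambda|\le\Delta_v\le\Delta(C)$.

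If $d(\sigma)>0$, Lemma~\ref{lem:loss} gives a path of at most $2r$ moves from $\sigma$ to $O\cap C$ inside $C$, with loss at most $6c\sqrt r$. Telescoping $\lambda^{-|L|}p(L)$ along it, and using $6c\beta\sqrt r\le3r/20$, we get
\[
p(\sigma)\le\lambda^{-d(\sigma)}+2r\lambda^{6c\sqrt r}\Delta(C)\le\lambda^{-d(\sigma)}+e^r\Delta(C).
\]
Applying \eqref{eq:vacant} once for each vertex of $\partial C$ gives $\Prb\{U\cap C=\sigma\}\le\lambda^{2|\partial C|}p(\sigma)$. Put $z(\sigma)=\beta d(\sigma)-2w$, which is at most $e^r$. Summing over the $\sigma$ with $z(\sigma)>0$, and using $ze^{-z}\le1$ and $2^{|C|}\lambda^{2|\partial C|}\le e^{2w}$, we obtain
\[
\E\,z(U\cap C)\le e^{2w}\bigl(e^{-2w}+e^{2r}\Delta(C)\bigr)\le1+e^{4r}\Delta(C).
\]
Therefore $\beta(|O\cap C|-\E|U\cap C|)\le3w(C)+e^{4r}\Delta(C)$.

\paragraph{Conclusion.}
Apply Lemma~\ref{lem:global} to $x_v=\frac13\bigl[\beta(\mathbf 1_{v\in O}-\Prb\{v\in U\})-e^{4r}\Delta_v\bigr]$. With \eqref{eq:balance} and \eqref{eq:constants} this gives
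\[
\OPT-\E|U_T|\le7n/\beta\le\eps\,\OPT/4 .
\]
By Markov's inequality, each of the events ``$U_T$ is bad'' and ``$T>4m$'' has probability at most $1/4$. So, from any feasible start, the process visits a set that is not bad within $4m$ steps with probability at least $1/2$. By the Markov property, \eqref{eq:goal} holds once $M\ge4m\lceil\log_2(1/\delta)\rceil$. This threshold is at most $e^{10r}n(1+\log(1/\delta))$, which proves Theorem~\ref{thm:linear}.\qed

\medskip
For $\eps,\delta\le1/2$, the dependence on $n$ and $\delta$ is optimal already for independent sets in trees. Start from the centre of a star with $n\ge4$ vertices. This set is bad, and it cannot change until the centre is picked. So \eqref{eq:goal} requires $(1-1/n)^M\le\delta$, and hence $M\ge(n-1)\log(1/\delta)$.

\end{document}
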